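\documentclass[10pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\begin{document}

\title[Improved lower bounds for equiangular lines]{Improved lower bounds for equiangular lines\\ in Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05B20, secondary 05B40}

\begin{abstract}
We improve the lower bound of Greaves, Koolen, Munemasa, and Sz\"oll\H{o}si on the maximum number of equiangular lines in $\R^d$. For every prime power $q\equiv1\pmod 4$ we obtain $(q+1)(q^2+1)$ equiangular lines in $\R^{q^2+1}$ from a Seidel matrix with three distinct eigenvalues. Together with a construction based on a code of Hill, this raises the best lower bound known to us in every dimension from $170$ to $272$, in some of them by a factor of almost $2$. We also add two lines to the systems coming from mutually unbiased bases, in a set of dimensions of positive lower density. The leading constant of the general quadratic bound is not improved.
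\end{abstract}
\maketitle

{\bf Keywords and phrases.} {\it Equiangular lines, Maslov index, Seidel matrix, Two-graph, Two-weight code}

\section{Introduction}
A system of $n$ lines in $\R^d$ is \emph{equiangular} if it is spanned by unit vectors $v_1,\dots,v_n$ for which $|\ip{v_i}{v_j}|$ takes a single value $\alpha<1$ over all $i\neq j$. We call $\alpha$ the \emph{common angle}, and we write $N(d)$ for the largest size of such a system in $\R^d$.

Gerzon showed that $N(d)\leq d(d+1)/2$, see \cite{LS}. In the other direction, Taylor's two-graphs \cite{LS,T} give
\begin{equation}\label{taylor}
N(q^2-q+1)\geq q^3+1\qquad\text{for every odd prime power $q$,}
\end{equation}
with common angle $1/q$. De Caen \cite{DC} found $2(d+1)^2/9$ equiangular lines in infinitely many dimensions $d$. Greaves, Koolen, Munemasa, and Sz\"oll\H{o}si \cite[Corollary~2.7]{GKMS} extended his construction and proved that, for $m=4^i$ with $i\geq2$,
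\begin{equation}\label{gkms}
N(d)\geq\begin{cases}
m(m/2+1) & \text{if } 3m/2+1\leq d\leq 33m/8-1;\\
4m(d-4m+1) & \text{if } 33m/8\leq d\leq 6m-1;\\
4m(2m+1)-1 & \text{if } d=6m.
\end{cases}
\end{equation}
From this they deduced that $N(d)\geq(32d^2+328d+296)/1089$ for all $d\geq2$.

Small dimensions have since become well understood. The upper bounds of \cite{GKMS} for $d=14$ and $d=16$ were replaced by exact values in \cite{GSY}, and after the recent work \cite{DLY,GPZ} the number $N(d)$ is known for all $d\leq41$. For $d\geq157$, on the other hand, we know of no published lower bound exceeding those implied by \eqref{taylor} and \eqref{gkms}. Our main result is the following.

\begin{theorem}\label{main}
We have
\begin{enumerate}
\item[(a)] $N(q^2+1)\geq(q+1)(q^2+1)$ for every prime power $q\equiv1\pmod4$, and in particular $N(170)\geq2380$;
\item[(b)] $N(234)\geq3072$, $N(235)\geq4096$, and $N(d)\geq8d+2208$ for $236\leq d\leq275$;
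\item[(c)] $N(d)\geq4m(d-4m+1)+2$ for $m=4^i$, $i\geq2$, and $33m/8\leq d\leq5m$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} compares parts (a) and (b) with the earlier bounds. Part (c) improves \eqref{gkms} in a set of dimensions of positive lower density.

\begin{table}[ht]
\[\begin{array}{c|ccccc}
d & 170\text{--}233 & 234 & 235 & 236\text{--}263 & 264\text{--}272\\
\hline
\text{from \eqref{taylor}} & 2198 & 2198 & 2198 & 2198 & 2198\\
\text{from \eqref{gkms}} & 2112 & 2112 & 2112 & 2112 & 256(d-255)\\
\text{Theorem~\ref{main}} & 2380 & 3072 & 4096 & 8d+2208 & 8d+2208\\
1/\alpha & 13 & 15 & 15 & 15 & 15
\end{array}\]
\caption{Lower bounds on $N(d)$ for $170\leq d\leq272$. The last row refers to the new systems.}\label{tab}
\end{table}

\begin{rem}
The most desirable improvement would be a larger constant than $32/1089$ for all $d$, or than $2/9$ for infinitely many $d$. We obtain neither. The family in part (a) has order $d^{3/2}$, so that \eqref{gkms} overtakes it for large $q$, and the gain in part (c) is only additive.
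\end{rem}

A \emph{Seidel matrix} is a symmetric matrix $S$ whose diagonal entries are $0$ and whose other entries are $\pm1$. Suppose that $S$ has order $n$, that $a>1$, and that $S+aI$ is positive semi-definite of rank $d$. Then $I+S/a$ is the Gram matrix of $n$ unit vectors spanning equiangular lines in $\R^d$ with common angle $1/a$. We use this description for part (a), and explicit vectors for the other two parts.

The paper is arranged in the following way. In Section~\ref{sec2} we enlarge the systems behind \eqref{gkms} and prove part (c). In Section~\ref{sec3} we compute the spectrum of a two-graph of Moorhouse and Williford \cite{MW} and prove part (a). In Section~\ref{sec4} we treat the common angle $1/15$ and prove part (b). No computer calculations are needed.

\section{Large sets of lines from mutually unbiased bases}\label{sec2}
The middle case of \eqref{gkms} rests on a system of $mj$ equiangular lines in $\R^{m+j-1}$, obtained from $j$ mutually unbiased bases of $\R^m$ by appending one coordinate for each basis. In this section we replace one of the bases by a set of $m+2$ vectors, not all of which are orthogonal.

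\begin{theorem}[cf.\ \mbox{\cite[Theorem~2.5(c)]{GKMS}}]\label{plus2}
Let $m=4^i$ with $i\geq1$, and let $1\leq j\leq m/4+1$. Then $\R^{m+j-1}$ contains $mj+2$ equiangular lines with common angle $1/(2^i+1)$.
\end{theorem}

Put $E:=\F_2^{2i}$. The \emph{polar form} of a quadratic form $Q$ on $E$ is the alternating bilinear form $Q(x+y)+Q(x)+Q(y)$. By Kerdock's construction \cite{K} (see also \cite{CCKS}) there exist quadratic forms $Q_0=0,Q_1,\dots,Q_{m/2-1}$ on $E$, with polar forms $\beta_0,\dots,\beta_{m/2-1}$, such that $\beta_k+\beta_l$ is nondegenerate whenever $k\neq l$.

We also need a standard character sum. Let $K$ be a coset of a subspace $H\subseteq E$ on which the polar form of $Q$ is nondegenerate, and let $\ell$ be a linear functional on $E$. Then
\begin{equation}\label{bent}
\sum_{x\in K}(-1)^{Q(x)+\ell(x)}=\pm\sqrt{|H|}.
\end{equation}
Indeed, write the square of the sum as a sum over the pairs $(x,x+h)$ with $x\in K$ and $h\in H$. For fixed $h\neq0$ the exponent is a nonconstant affine function of $x$, so only $h=0$ contributes.

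\begin{lemma}\label{count}
Let $H\subset E$ be a subspace of codimension $2$. Then $\beta_k$ is nondegenerate on $H$ for at least $m/4$ indices $k\geq1$.
\end{lemma}
\begin{proof}
Fix a nonzero $x\in H$. The $m/2$ functionals $\beta_k(x,\cdot)$ are distinct and vanish at $x$, so they are all the functionals on $E$ vanishing at $x$. Exactly three nonzero functionals vanish on $H$. Hence $x$ lies in the radical of the restriction of $\beta_k$ to $H$ for exactly three indices $k\geq1$.

Since $H$ has even dimension, so does each such radical. A nonzero radical therefore contains at least three nonzero vectors. By double counting, at most $|H|-1=m/4-1$ of the $m/2-1$ indices $k\geq1$ give a degenerate restriction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plus2}]
Fix a subspace $H\subset E$ of codimension $2$. By Lemma~\ref{count} we may number the forms so that $\beta_1,\dots,\beta_{j-1}$ are nondegenerate on $H$. Put $s:=2^i$, and let $e_x$ ($x\in E$) and $f_0,\dots,f_{j-1}$ form an orthonormal basis of $\R^{m+j}$. Define
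\begin{align*}
u_{k,\ell}&:=\sum_{x\in E}(-1)^{Q_k(x)+\ell(x)}e_x+\sqrt s\,f_k &&(1\leq k\leq j-1,\ \ell\in E^*),\\
v_x&:=-s\,e_x+\sqrt s\,f_0 &&(x\in E,\ x\neq0),\\
w_K&:=2\sum_{x\in K}e_x+\sqrt s\,f_0 &&(K\in E/H,\ K\neq H).
\end{align*}
These are $(j-1)m+(m-1)+3=mj+2$ vectors, each of squared length $s^2+s$. We check that all other inner products are $\pm s$.

For $\ell\neq\ell'$ we have $\ip{u_{k,\ell}}{u_{k,\ell'}}=s$ by the orthogonality of characters. For $k\neq k'$ we have $\ip{u_{k,\ell}}{u_{k',\ell'}}=\pm s$ by \eqref{bent}, applied to the whole of $E$. Clearly $\ip{u_{k,\ell}}{v_x}=\pm s$, and \eqref{bent} gives $\ip{u_{k,\ell}}{w_K}=\pm2\sqrt{m/4}=\pm s$. Two distinct vectors $v_x$ have inner product $s$, and so do two distinct vectors $w_K$. Finally, $\ip{v_x}{w_K}$ equals $-2s+s=-s$ if $x\in K$, and equals $s$ otherwise.

The common angle is therefore $1/(s+1)$. All the vectors are orthogonal to $\sqrt s\,e_0-(f_1+\dots+f_{j-1})$, so they lie in a subspace of dimension $m+j-1$.
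\end{proof}

Part (c) of Theorem~\ref{main} is Theorem~\ref{plus2} with $4m$ in place of $m$ and with $j=d-4m+1$.

\begin{example}
For $m=4$ and $j=1,2$ we obtain $6$ lines in $\R^4$ and $10$ lines in $\R^5$. Both numbers are optimal, see \cite{LS}.
\end{example}

\section{A family of two-graphs with three eigenvalues}\label{sec3}
It was observed in \cite[Section~5]{GKMS} that several large equiangular line systems have Seidel matrices with exactly three distinct eigenvalues. In this section we present an infinite family of this kind. For the same common angle, it has $q^2+q$ more lines than Taylor's family and uses $q$ more dimensions.

\begin{theorem}\label{three}
Let $q\equiv1\pmod4$ be a prime power. There exists a Seidel matrix of order $(q+1)(q^2+1)$ with spectrum
\[\left\{[-q]^{q(q^2+1)},\ \bigl[q^2-(q+1)\sqrt q\,\bigr]^{(q^2+1)/2},\ \bigl[q^2+(q+1)\sqrt q\,\bigr]^{(q^2+1)/2}\right\}.\]
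\end{theorem}

The underlying two-graph is not new. Moorhouse and Williford \cite{MW} defined it by means of the Maslov index, and computed the eigenmatrix of a related association scheme. Our contribution is the observation that in symplectic dimension $4$ this two-graph gives a large equiangular line system, which we have not seen recorded. The Gram matrix is a combination of two primitive idempotents with unequal weights; combinations of idempotents were used to build equiangular lines by de Caen \cite{DC} and Kodalen \cite{KOD}. We give a direct proof.

\subsection{The Seidel matrix}
Let $B$ be a nondegenerate alternating form on $\F_q^4$, and let $\chi$ be the quadratic character of $\F_q$. Note that $\chi(-1)=1$. A \emph{point} is a $1$-dimensional subspace, and a \emph{Lagrangian} is a subspace $X$ with $X^\perp=X$. Two distinct Lagrangians are \emph{adjacent} if they meet in a point, and \emph{opposite} if they meet trivially.

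Every Lagrangian contains $q+1$ points. The Lagrangians through a point $\langle p\rangle$ correspond to the $1$-dimensional subspaces of $p^\perp/\langle p\rangle$, so there are $q+1$ of them. Hence there are as many Lagrangians as points, namely $n:=(q+1)(q^2+1)$. If $X$ is a Lagrangian and $p\notin X$, then $p^\perp\cap X$ is a point. Consequently,
\begin{equation}\label{gq}
\text{if $p\notin X$, then exactly one Lagrangian through $p$ is adjacent to $X$.}
\end{equation}

For each Lagrangian $X$ fix a nonzero element $\omega_X\in\bigwedge^2X$, and call a basis $(x_1,x_2)$ of $X$ \emph{normal} if $x_1\wedge x_2=\omega_X$. We define signs $\sigma(X,Y)$ as follows.
\begin{itemize}
\item If $X$ and $Y$ are opposite, take normal bases $(x_1,x_2)$ and $(y_1,y_2)$, and put $\sigma(X,Y):=\chi(\det[B(x_i,y_j)])$.
\item If $X\cap Y=\langle p\rangle$, take normal bases $(p,x)$ and $(p,y)$, and put $\sigma(X,Y):=\chi(B(x,y))$.
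\end{itemize}
In the first case the determinant is nonzero because $X^\perp\cap Y=0$, and it depends only on $\omega_X$ and $\omega_Y$. In the second case $B(x,y)\neq0$ because $y\notin X=X^\perp$. Given $p$, the vectors $x$ and $y$ are determined up to adding multiples of $p$, which does not affect $B(x,y)$. Replacing $p$ by $tp$ multiplies $B(x,y)$ by the square $t^{-2}$.

Thus $\sigma$ is well defined, and it is symmetric since $\chi(-1)=1$. Setting $\sigma(X,X):=0$, we obtain a Seidel matrix $S:=[\sigma(X,Y)]$ of order $n$. We write $C_p$ for the principal submatrix of $S$ indexed by the Lagrangians through $p$.

\begin{lemma}[cf.\ \mbox{\cite[Lemmas~4.5 and 4.6]{MW}}]\label{local}
The following hold.
\begin{enumerate}
\item[(a)] For every point $\langle p\rangle$ we have $C_p^2=qI$.
\item[(b)] If $X$ and $Y$ are opposite and $Z$ is adjacent to both, then $\sigma(X,Z)\sigma(Z,Y)=\sigma(X,Y)$.
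\end{enumerate}
\end{lemma}
\begin{proof}
(a) The diagonal entries of $C_p^2$ equal $q$. Let $X\neq Y$ have normal bases $(p,x)$ and $(p,y)$. A third Lagrangian through $p$, with normal basis $(p,z)$, contributes $\chi(B(x,z)B(z,y))$ to $[C_p^2]_{X,Y}$. This value does not change if we rescale $z$ or add a multiple of $p$ to it. We may therefore let $z$ run through the vectors $x+ty$ with $t\neq0$, and we find
\[[C_p^2]_{X,Y}=\sum_{t\neq0}\chi\bigl(tB(x,y)^2\bigr)=0.\]

(b) Choose $p\in X\cap Z$ and $r\in Y\cap Z$ such that $(p,r)$ is a normal basis of $Z$. Then $(r,-p)$ is normal as well. Take normal bases $(p,x)$ of $X$ and $(r,y)$ of $Y$. By definition,
\[\sigma(X,Z)=\chi(B(x,r))\qquad\text{and}\qquad\sigma(Z,Y)=\chi(-B(p,y)).\]
Since $B(p,r)=0$, the determinant defining $\sigma(X,Y)$ equals $-B(p,y)B(x,r)$.
\end{proof}

\subsection{The spectrum}
Write $S=A_1+A_2$, where $A_1$ retains the entries of $S$ at adjacent pairs and $A_2$ retains those at opposite pairs.

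\begin{proposition}\label{alg}
We have $A_1^2=(q+1)(qI+A_2)$ and $A_2A_1=q^2A_1$.
\end{proposition}
\begin{proof}
Every Lagrangian is adjacent to $q(q+1)$ others, which gives the diagonal of $A_1^2$.

Suppose that $X\cap Y=\langle p\rangle$, and let $Z$ be adjacent to both $X$ and $Y$. If $Z$ met $X$ in a point $\langle p'\rangle\neq\langle p\rangle$, then $X$ and $Z$ would be two Lagrangians through $p'\notin Y$ adjacent to $Y$, contradicting \eqref{gq}. Hence $p\in Z$, and $[A_1^2]_{X,Y}=[C_p^2]_{X,Y}=0$ by Lemma~\ref{local}(a).

Suppose that $X$ and $Y$ are opposite. By \eqref{gq} they have exactly $q+1$ common neighbors, one through each point of $Y$. Each contributes $\sigma(X,Y)$ to $[A_1^2]_{X,Y}$ by Lemma~\ref{local}(b). This proves the first identity.

For the second identity, note that $[A_2A_1]_{X,Y}$ is the sum of $\sigma(X,Z)\sigma(Z,Y)$ over all $Z$ opposite to $X$ and adjacent to $Y$. We group the terms according to the point $\langle p\rangle=Z\cap Y$, which lies outside $X$. Fix such a point, and let $W$ be the Lagrangian through $p$ adjacent to $X$. Then $Z$ runs through the Lagrangians through $p$ other than $W$ and $Y$, and $\sigma(X,Z)=\sigma(X,W)\sigma(W,Z)$ by Lemma~\ref{local}(b). The contribution of $\langle p\rangle$ is therefore
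\[\sigma(X,W)\,[C_p^2]_{W,Y}=\begin{cases}q\,\sigma(X,Y)&\text{if $W=Y$;}\\0&\text{otherwise.}\end{cases}\]
If $X$ and $Y$ are adjacent, then $Y$ has $q$ points outside $X$, and $W=Y$ for each of them. If they are opposite, then $W\neq Y$ for every point. If $X=Y$, then the sum is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three}]
Proposition~\ref{alg} gives $A_1^3=q(q+1)^2A_1$, so the nonzero eigenvalues of $A_1$ are $\pm(q+1)\sqrt q$. Since
\[\mathrm{tr}\,A_1=0\qquad\text{and}\qquad\mathrm{tr}\,A_1^2=nq(q+1)=(q^2+1)\cdot q(q+1)^2,\]
each of these two eigenvalues has multiplicity $(q^2+1)/2$. The eigenvalue $0$ has the remaining multiplicity $q(q^2+1)$. The spectrum of $S$ now follows from
\[S=A_1+\frac{A_1^2}{q+1}-qI.\qedhere\]
\end{proof}

The next statement contains part (a) of Theorem~\ref{main}.

\begin{corollary}
For every prime power $q\equiv1\pmod4$ there exist $(q+1)(q^2+1)$ equiangular lines in $\R^{q^2+1}$ with common angle $1/q$.
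\end{corollary}
\begin{proof}
The matrix $S+qI$ has rank $q^2+1$, and its nonzero eigenvalues $(q+1)(q\pm\sqrt q)$ are positive.
\end{proof}

\begin{example}
For $q=13$ we obtain $2380$ equiangular lines in $\R^{170}$. Their Seidel matrix has spectrum $\{[-13]^{2210},[169-14\sqrt{13}]^{85},[169+14\sqrt{13}]^{85}\}$.
\end{example}

\section{Equiangular lines with common angle $1/15$}\label{sec4}
Our last construction starts from the code of Hill's $78$-cap in $\mathrm{PG}(5,4)$.

\begin{theorem}[Hill \cite{H}, see also \cite{CK}]\label{hill}
There exists a linear code $\mathcal C\subset\F_4^{78}$ of dimension $6$, with no identically zero coordinate, in which every nonzero word has Hamming weight $56$ or $64$.
\end{theorem}

A two-weight code gives a spherical two-distance set. If the two inner products have negative sum, then one additional coordinate makes the set equiangular. This lifting is classical, see \cite{DGS}, and in part (a) below we claim only its application to Hill's code. The extra vectors in part (c) are modeled on the construction of the $276$ lines in $\R^{23}$ from the ternary Golay code by Goethals and Seidel \cite{GS}.

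\begin{theorem}\label{fifteen}
With common angle $1/15$, there exist
\begin{enumerate}
\item[(a)] $4096$ equiangular lines in $\R^{235}$;
\item[(b)] $3072$ equiangular lines in $\R^{234}$; and
\item[(c)] $4096+8t$ equiangular lines in $\R^{236+t}$, for every $t$ with $0\leq t\leq39$.
\end{enumerate}
\end{theorem}
\begin{proof}
Label the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, and $(-1,-1,1)$ by the elements of $\F_4$. Each has squared length $3$, and any two have inner product $-1$. We work in $(\R^3)^{78}\oplus\R^{t+2}$. Let $\tau_i(a)$ be the vector with label $a$ in the $i$th copy of $\R^3$, and let $g,h,f_1,\dots,f_t$ be an orthonormal basis of the last summand. For $c\in\mathcal C$ put
\[v_c:=\sum_{i=1}^{78}\tau_i(c_i)+\sqrt6\,g.\]
If $c$ and $c'$ are at Hamming distance $\delta$, then
\[\ip{v_c}{v_{c'}}=3(78-\delta)-\delta+6=240-4\delta.\]
This equals $240$ for $c=c'$, and $\pm16$ otherwise by Theorem~\ref{hill}. The $4^6$ vectors $v_c$ lie in $(\R^3)^{78}\oplus\R g$, which proves part (a).

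Exactly $3072$ words of $\mathcal C$ have $c_1\neq0$. The corresponding vectors are orthogonal to $\sqrt6\,\tau_1(0)+g$, which proves part (b).

For part (c) put $z:=(8/\sqrt6)g+(4/\sqrt3)h$, so that $\ip zz=16$ and $\ip z{v_c}=8$ for all $c\in\mathcal C$. We adjoin the $8t$ vectors
\[w_{i,a}:=-8\tau_i(a)+z+(-1)^i4\sqrt2\,f_{\lceil i/2\rceil}\qquad(1\leq i\leq2t,\ a\in\F_4).\]
Each has squared length $192+16+32=240$. The inner product $\ip{w_{i,a}}{v_c}$ equals $-24+8=-16$ if $c_i=a$, and $8+8=16$ otherwise. For $(i,a)\neq(k,b)$ we have
\[\ip{w_{i,a}}{w_{k,b}}=\begin{cases}
-64+16+32=-16&\text{if $i=k$;}\\
16-32=-16&\text{if $i\neq k$ and $\lceil i/2\rceil=\lceil k/2\rceil$;}\\
16&\text{otherwise.}
\end{cases}\]
Hence the enlarged system is equiangular with common angle $16/240=1/15$.
\end{proof}

Taking $t=d-236$ in Theorem~\ref{fifteen} gives the last bound in part (b) of Theorem~\ref{main}, and completes the proof of that theorem.

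We end with a question. For $q\equiv3\pmod4$ the matrix $A_1$ of Section~\ref{sec3} is skew-symmetric, so the construction does not yield a Seidel matrix. Do $(q+1)(q^2+1)$ equiangular lines nevertheless exist in $\R^{q^2+1}$ for such $q\geq7$? The first case would give $400$ lines in $\R^{50}$.

\end{document}
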